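\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notation}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\low}{{\mathrm{low}}}
\newcommand{\high}{{\mathrm{high}}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[The critical exponent with noneffective damping]{The critical exponent for $\sigma$-evolution equations\\ with noneffective damping in high space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every space dimension, the critical exponent for $\sigma$-evolution equations with noneffective structural damping and nonlinearity $|u|^p$ ($\sigma>1$) or $|u_t|^p$ ($\sigma\geq2$), in particular for damped plates. Beyond the dimensions treated by D'Abbicco and Ebert, it is larger than the exponent given by scaling: it is the minimum of a Strauss-type exponent and of an exponent which depends on the damping. In the new blow-up range we find the lifespan up to logarithmic factors.
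\end{abstract}

\maketitle

\section{Introduction}

In this paper, we find the critical exponent for the problem
\begin{equation}\label{eq:CP}
\begin{cases}
u_{tt}+(-\Delta)^\sigma u+(-\Delta)^{\frac\theta2}u_t=|\partial_t^ju|^p, & t>0,\ x\in\R^n,\\
(u,u_t)(0,x)=(0,u_1(x)),
\end{cases}
\end{equation}
with real-valued $u_1\in L^1\cap L^\infty$. This is the number $p_c$ such that all small data have global solutions if $p>p_c$, while arbitrarily small data may blow up if $1<p<p_c$. Throughout the paper we put
\[ \kappa=(1-j)\sigma,\qquad h=\theta-\sigma, \]
and we work under the following assumption.

\begin{assumption}
Either $j=0$ and $\sigma>1$, or $j=1$ and $\sigma\geq2$. Moreover, $\sigma<\theta\leq2\sigma$ and $n>\kappa$.
\end{assumption}

The condition $\theta>\sigma$ means that the damping is noneffective: low frequencies oscillate many times before they are dissipated. If $n\leq\kappa$, blow-up occurs for every $p>1$, see~\cite{DF}.

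\subsection{The problem in high space dimension}

The test function method gives nonexistence below the Fujita-type exponent
\[ p_F=\frac{n+\sigma}{n-\kappa}, \]
see~\cite{DE17,DF}. D'Abbicco and Ebert~\cite{DE} proved that $p_c=p_F$ when
\begin{equation}\label{eq:lowdim}
n^2-(3\sigma-2)n-2\sigma\leq0\quad\text{if $j=0$},\qquad n\leq\sigma-2\quad\text{if $j=1$}.
\end{equation}
For plates ($\sigma=2$), this covers $n=3,4$ if $j=0$, and no dimension if $j=1$. They left open the problem of finding $p_c$ in higher dimension, and asked whether it is still $p_F$ (see~\cite[\S1 and \S2]{DE}, where our $\theta$ is written $2\theta$).

We show that $p_c>p_F$ whenever~\eqref{eq:lowdim} fails. More precisely,
\begin{equation}\label{eq:pc}
p_c=\max\big\{p_F,\ \min\{p_D,p_S\}\big\},\qquad p_D=\frac{n+\sigma+h(n+1)}{n-\kappa+hn/2},
\end{equation}
where $p_S$ is the positive root of
\[ np^2-(n+2+2\kappa)p-2(\sigma-1)=0. \]
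Global existence for $p>\max\{p_F,p_D\}$ only needs $L^1-L^p$ estimates of the kind obtained in~\cite{DE,DE21}, and we include it for completeness. The new results are the blow-up for $p_F<p<p_c$, the lifespan estimates, and the global existence for $p\geq p_S>p_F$.

Related transitions are known for other models. For the strongly damped wave equation ($\sigma=1$, $\theta=2$), the critical exponent is below the Strauss exponent if $n=2,3$, and equals it for radial solutions if $n\geq4$; see~\cite{SD} and the references therein. For a damped double dispersion equation, a switch of the existence exponent from Fujita type to Strauss type is found in~\cite{DL}. For~\eqref{eq:CP} there is no light cone, and we use neither symmetry nor positivity of the fundamental solution.

\subsection{The role of the dispersive-dissipative estimates}

Our starting point is the method of D'Abbicco, Ebert and Lagioia~\cite{DEL}. On each dyadic block they interpolate a stationary phase estimate with $L^2$ estimates, also away from the conjugate line, and they treat the dissipation as a separate factor (for this separation see also~\cite{DE}). We integrate the block estimates in time before summing them. We also apply them to the adjoint equation, and this gives \emph{lower} bounds.

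The mechanism is heuristically the following. A source of mass $R^a$ in a ball of radius $R$ emits a wave of frequency $1/R$. The wave lives for a time $R^\theta$ and travels a distance $R'=R^{1+h}$. Its $p$-th power has mass $(R')^{P(a)}$, for an affine map $P$. Since $\sigma>1$, we have $R^\theta\ll(R')^\sigma$, so at frequency $1/R'$ this mass acts as a new, nonnegative, initial velocity. Blow-up occurs when the iterates of $P$ exceed the growth allowed by the test function method.

The iteration of lower bounds goes back to John~\cite{John}. Miyazaki and Sobajima~\cite{MS} compared the mass of a free wave with a test function bound, to exclude scattering for Schr\"odinger equations below the Strauss exponent~\cite{Strauss}. Here many steps may be needed, and each wave could be canceled by later sources. We exclude this by proving matching upper bounds first.

\subsection{Notation}

\begin{notation}
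We write $f\lesssim g$ if $f\leq Cg$, and $\jb{x}=\sqrt{1+|x|^2}$. The convolution in $x$ is denoted by $\ast$, and the convolution in $(t,x)$ of functions or measures supported in $t\geq0$ by $\star$.
\end{notation}

\begin{notation}
For $0\leq a<n$ we put $Y_a=L^{\frac n{n-a}}(\R^n)$ and $X_a=L^{\frac{np}{n-a}}(\R^n)$. The dual of $Y_a$ is $L^{n/a}$, and $\||w|^p\|_{Y_a}=\|w\|_{X_a}^p$. We write $L^r_TX$ for $L^r((0,T),X)$.
\end{notation}

\begin{notation}
We fix a radial $\chi\in\mathcal C_c^\infty$, with $\chi=1$ for $|\xi|\leq1/2$ and $\chi=0$ for $|\xi|\geq1$. For $N\in2^{\mathbb Z}$ we put $\psi_N(\xi)=\chi(\xi/(2N))-\chi(\xi/N)$. An \emph{$N$-symbol of size $B$} is a smooth function $\mathfrak m$, supported in $N/4\leq|\xi|\leq4N$, such that $|\nabla^k\mathfrak m|\leq C_kBN^{-k}$ for all $k$, with uniform constants $C_k$.
\end{notation}

\subsection{Plan of the paper}
\begin{itemize}
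\item In~\S\ref{sec:stat}, we estimate the fundamental solution and define the solutions;
\item in~\S\ref{sec:results}, we state Theorems~\ref{thm:global} and~\ref{thm:blow};
\item in~\S\ref{sec:plate}, we specialize them to plates;
\item in~\S\ref{sec:st}, we derive space-time estimates at low frequencies;
\item in~\S\ref{sec:global}, we prove Theorem~\ref{thm:global};
\item in~\S\ref{sec:lower} and~\S\ref{sec:blow}, we prove Theorem~\ref{thm:blow}.
\end{itemize}

\section{Stationary phase lemmas}\label{sec:stat}

Let $\lambda_\pm$ be the roots of $\lambda^2+|\xi|^\theta\lambda+|\xi|^{2\sigma}=0$. In terms of $v=\partial_t^ju$, problem~\eqref{eq:CP} reads
\begin{equation}\label{eq:mild}
v=K(t)\ast u_1+K\star f,\qquad f=|v|^p,\qquad \hat K(t,\xi)=\frac{\lambda_+^je^{t\lambda_+}-\lambda_-^je^{t\lambda_-}}{\lambda_+-\lambda_-}.
\end{equation}

\subsection{Low frequencies}

For $|\xi|\leq1$ we have
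\[ \lambda_\pm=-\alpha\pm i\omega,\qquad \alpha=\tfrac12|\xi|^\theta,\qquad \omega=|\xi|^\sigma\sqrt{1-|\xi|^{2h}/4}. \]
We fix a sufficiently small dyadic $N_0\leq1/4$, and we put
\[ \hat K_N=\psi_N\hat K,\qquad K_\low=\sum_{N\leq N_0}K_N,\qquad K_\high=K-K_\low,\qquad \Lambda=1+|t|N^\sigma. \]

\begin{lemma}\label{lem:stat}
If $N\leq N_0$ and $\mathfrak m$ is an $N$-symbol of size $B$, then
\[ |\mathscr F^{-1}(e^{it\omega}\mathfrak m)(x)|\lesssim BN^n\Lambda^{-\frac n2}\jb{Nx/\Lambda}^{-n-1},\qquad t\in\R. \]
\end{lemma}

\begin{proof}
After replacing $\xi$ by $N\xi$, the phase is $Nx\cdot\xi+tN^\sigma\omega_N(\xi)$, where $\omega_N(\xi)=N^{-\sigma}\omega(N\xi)$. As $N\to0$, $\omega_N\to|\xi|^\sigma$ in $\mathcal C^\infty$ on the annulus $1/4\leq|\xi|\leq4$. The Hessian of the limit has determinant $\sigma^n(\sigma-1)|\xi|^{n(\sigma-2)}\neq0$. Hence, for small $N_0$, the stationary phase method~\cite[Chapter VIII]{Stein} gives the bound $CBN^n\Lambda^{-n/2}$, uniformly in $x$. If $N|x|\geq C\Lambda$ with $C$ large, the gradient of the phase has size $N|x|$, and integration by parts gives $C_kBN^n(N|x|)^{-k}$ for every $k$.
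\end{proof}

\begin{lemma}\label{lem:block}
For $N\leq N_0$ and $t>0$,
\begin{equation}\label{eq:point}
|K_N(t,x)|\lesssim \min\{t,N^{-\sigma}\}^{1-j}\,e^{-ctN^\theta}N^n\Lambda^{-\frac n2}\jb{Nx/\Lambda}^{-n-1}.
\end{equation}
If $1\leq r\leq\min\{q,q'\}$, then
\begin{equation}\label{eq:rq}
\|K_N(t)\ast g\|_{L^q}\lesssim N^{n(\frac1r-\frac1q)-\kappa}\Lambda^{-n(\frac12-\frac1q)}e^{-ctN^\theta}\|g\|_{L^r}.
\end{equation}
If $0\leq a\leq n/2$ and $n-a>\kappa$, then
\begin{equation}\label{eq:inf}
\|K_\low(t)\ast g\|_{L^\infty}\lesssim\|g\|_{Y_a}.
\end{equation}
\end{lemma}

\begin{proof}
The functions $\lambda_\pm^j\omega^{-1}e^{-t\alpha}\psi_N$ are $N$-symbols of size $N^{-\kappa}e^{-ctN^\theta}$. If $j=0$ and $tN^\sigma\leq1$, then $\hat K_N=e^{-t\alpha}\omega^{-1}\sin(t\omega)\psi_N$ is an $N$-symbol of size $t$. So~\eqref{eq:point} follows from Lemma~\ref{lem:stat}.

Estimate~\eqref{eq:rq} holds for $(r,q)=(1,1)$ and $(1,\infty)$ by~\eqref{eq:point}, and for $(r,q)=(2,2)$ by Plancherel's theorem. The stated range is the triangle with these vertices, so we may interpolate. Finally, \eqref{eq:point} gives $\|K_N(t)\|_{L^{n/a}}\lesssim N^{n-a-\kappa}$ for $a\leq n/2$, and we sum over $N$.
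\end{proof}

\subsection{High frequencies}

\begin{lemma}\label{lem:high}
We have $\|K_\high(t)\|_{L^1}\lesssim e^{-ct}$ for $t>0$.
\end{lemma}

\begin{proof}
On a compact subset of $\R^n\setminus\{0\}$, $\hat K$ is an entry of $e^{tB(\xi)}$, where $B$ is a smooth matrix whose eigenvalues $\lambda_\pm$ have negative real part. There, $\hat K$ and its $\xi$-derivatives decay exponentially.

For large $|\xi|$ the roots are real, and $-\lambda_+$, $-\lambda_-$, $\lambda_+-\lambda_-$ are positive elliptic symbols of orders $\theta-2h\geq0$, $\theta$, $\theta$. If $j=0$, then $\psi_N\hat K$ is an $N$-symbol of size $N^{-\theta}e^{-ct}$, and we sum over large $N$. If $j=1$, then
\[ \hat K=\lambda_+\frac{e^{t\lambda_+}-e^{t\lambda_-}}{\lambda_+-\lambda_-}+e^{-t|\xi|^\theta}(e^{-t\lambda_+}-1)+e^{-t|\xi|^\theta}. \]
The first two terms give $N$-symbols of size $N^{-2h}e^{-ct}$. The last one gives $N$-symbols of size $e^{-ctN^\theta}$, which is enough for $t\geq1$. For $t\leq1$ we use that $\|\mathscr F^{-1}(e^{-t|\xi|^\theta})\|_{L^1}$ is finite and independent of $t$.
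\end{proof}

\subsection{Local solutions}

For bounded $t$ and $N\leq N_0$, $\psi_N(\hat K-t^{1-j})$ is an $N$-symbol of size $N^\theta$. Hence $K(t)$ is bounded in $L^1$ on bounded time intervals, and the same decompositions show that it is continuous for $t>0$. By the contraction principle, \eqref{eq:mild} has a unique maximal solution
\[ v\in L^\infty_{\mathrm{loc}}([0,T_{\max}),L^1\cap L^\infty)\cap\mathcal C((0,T_{\max}),L^1\cap L^\infty). \]
This is what we call the solution to~\eqref{eq:CP}. If $T_{\max}<\infty$, then $\|v(t)\|_{L^\infty}$ is unbounded, since otherwise Gronwall's lemma also bounds $\|v(t)\|_{L^1}$.

As long as $v$ is small, the high frequency part of the nonlinear term can be absorbed.

\begin{lemma}\label{lem:G}
There exist $\varrho\in(0,1]$, $c'>0$ and a positive measure $G$ on $[0,\infty)\times\R^n$, with $\int e^{c't}dG\leq2$, such that if $|v|\leq\varrho$ for $t\leq T$, then
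\[ |v|\leq G\star|K(t)\ast u_1+K_\low\star f|\qquad\text{for $t\leq T$.} \]
\end{lemma}

\begin{proof}
Let $k=\varrho^{p-1}|K_\high|$, with $\varrho$ and $c'$ so small that $\iint e^{c't}k\leq1/2$. Then $|v|\leq|K(t)\ast u_1+K_\low\star f|+k\star|v|$. We iterate, and take $G=\sum_{i\geq0}k^{\star i}$.
\end{proof}

By Minkowski's inequality, $G\star$ is bounded on every $L^r_TL^q$, uniformly in $T$, also with a weight given by a power of $\jb t$ or of $\log(e+t)$.

\section{The critical exponent}\label{sec:results}

We associate with $p>1$ the numbers
\[ \nu=n-\kappa-\frac{\sigma+\kappa}{p-1},\qquad \gamma=n+1-\frac{np}2,\qquad \delta=\gamma-\nu. \]
Since $(p-1)\nu=(n-\kappa)p-n-\sigma$, we have
\begin{equation}\label{eq:equiv}
p>p_F\iff\nu>0,\qquad p>p_D\iff(p-1)\nu>h\gamma,\qquad p>p_S\iff\delta<0,
\end{equation}
and the same holds with equalities.

Condition~\eqref{eq:lowdim} means that $\gamma\leq0$ at $p=p_F$. In this case $p_D,p_S\leq p_F$. Otherwise $p_D$ and $p_S$ belong to $(p_F,2+2/n)$, and the number $p_c$ defined in~\eqref{eq:pc} is
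\begin{equation}\label{eq:cases}
p_c=\begin{cases}p_D,&\text{if $p_S\geq1+h$},\\ p_S,&\text{if $p_S\leq1+h$}.\end{cases}
\end{equation}

\begin{theorem}\label{thm:global}
Let $p>p_c$, or $p=p_c=p_S>p_F$. If $\|u_1\|_{L^1}+\|u_1\|_{L^\infty}$ is sufficiently small, then the solution to~\eqref{eq:CP} is global, and $\partial_t^ju$ is bounded.
\end{theorem}

The proof is given in~\S\ref{sec:global}. To describe the lifespan, we define
\[ P(a)=\frac{pa+h\gamma-(p-1)\nu}{1+h},\qquad a_0=0,\qquad a_{k+1}=P(a_k),\qquad d_k=a_k-\nu. \]

\begin{lemma}\label{lem:alg}
If $p>p_F$, then
\begin{equation}\label{eq:alg}
\gamma<\frac n2,\qquad n-\gamma>\kappa,\qquad (p-1)\nu+2\gamma=n+2-\sigma-\kappa p\leq n.
\end{equation}
If $p_F<p<p_c$, there is a first index $m\geq1$ such that $pd_m\geq\delta$. Moreover,
\begin{equation}\label{eq:seq}
0<a_1<\dots<a_m<\gamma,\qquad 0<d_m<\delta,\qquad pa_k+a_{k+1}<n\quad\text{for $k<m$}.
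\end{equation}
\end{lemma}

\begin{proof}
Since $\sigma+\kappa\geq2$, we have $p>p_F\geq1+2/n$, that is, $\gamma<n/2$. The second inequality in~\eqref{eq:alg} means $np>2+2\kappa$. It holds because $np_F>n^2/(n-\sigma)\geq4\sigma$ if $j=0$, and $np_F=n+\sigma$ if $j=1$. The last relation is a computation.

Let $p_F<p<p_c$. By~\eqref{eq:equiv}, $\nu$, $\delta$ and $a_1$ are positive. We have
\[ a_{k+1}-a_k=\Big(\frac p{1+h}\Big)^ka_1,\qquad d_{k+1}=\frac{pd_k+h\delta}{1+h}. \]
If $p\geq1+h$, then $d_k\to\infty$. Otherwise $d_k\to h\delta/(1+h-p)>\delta/p$. So $m$ exists, and $m\geq1$ because $d_0<0$. For $k<m$ we have $pd_k<\delta$, hence $d_{k+1}<\delta$ and
\[ pa_k+a_{k+1}<(p+1)\nu+2\delta=(p-1)\nu+2\gamma\leq n.\qedhere \]
\end{proof}

\begin{theorem}\label{thm:blow}
Let $u_1=\e\varphi$, with $\e>0$ and $\varphi\in L^1\cap L^\infty$, and let $T_\e$ be the lifespan of the solution to~\eqref{eq:CP}.
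\begin{itemize}
\item[(i)] If $1<p\leq p_F$ and $\int\varphi>0$, then $T_\e<\infty$.
\item[(ii)] If $p_F<p<p_c$ and $\int\varphi\neq0$, there is $C>0$ such that, for all small $\e$,
\begin{equation}\label{eq:life}
|\log\e|^{-C}\,\e^{-\frac{\sigma p^m}{d_m}}\leq T_\e\leq|\log\e|^{C}\,\e^{-\frac{\sigma p^m}{d_m}}.
\end{equation}
\end{itemize}
\end{theorem}

The proof is given in~\S\ref{sec:lower} and~\S\ref{sec:blow}. Part (i) is essentially known~\cite{DE17,DF}.

\begin{remark}
Theorems~\ref{thm:global} and~\ref{thm:blow} show that $p_c$ is the critical exponent. They also settle the case $p=p_c$, except when $p_F<p_D<p_S$: we do not decide this endpoint. Since $p_S\to1$ as $n\to\infty$, by~\eqref{eq:cases} the exception concerns finitely many dimensions for given $\sigma$ and $\theta$. We also do not treat $j=1$ with $\sigma<2$, where the last inequality in~\eqref{eq:alg} fails.
\end{remark}

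\section{Application to plate equations}\label{sec:plate}

Let $\sigma=2$. The table shows our results for the strong damping $\Delta^2u_t$ ($\theta=4$), and for a fractional damping for which all three exponents occur. The value of $p_c$ in the first row is due to~\cite{DE}.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|}
\hline
Nonlinearity & $\theta$ & $n$ & $p_c$ & at $p=p_c$\\
\hline
$|u|^p$ & $3,\ 4$ & $3,\ 4$ & $\frac{n+2}{n-2}$ & blow-up\\
$|u|^p$ & $4$ & $\geq5$ & $\frac{n+6+\sqrt{n^2+20n+36}}{2n}$ & global existence\\
$|u|^p$ & $3$ & $5,\ 6$ & $\frac{4n+6}{3n-4}$ & not decided\\
$|u|^p$ & $3$ & $\geq7$ & $\frac{n+6+\sqrt{n^2+20n+36}}{2n}$ & global existence\\
$|u_t|^p$ & $4$ & $1$ & $\frac72$ & not decided\\
$|u_t|^p$ & $4$ & $\geq2$ & $\frac{n+2+\sqrt{n^2+12n+4}}{2n}$ & global existence\\
\hline
\end{tabular}
\end{center}

\section{Space-time estimates at low frequencies}\label{sec:st}

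Let $0\leq a\leq b<n$, $L^r=Y_a$ and $L^q=X_b$. Then $r<q$, and $r\leq q'$ is equivalent to $pa+b\leq n$. Under this condition, \eqref{eq:rq} becomes
\begin{equation}\label{eq:ab}
\|K_N(t)\ast g\|_{X_b}^p\lesssim N^{(p-1)\nu+b-pa}\,N^\sigma\Lambda^{\gamma-b-1}e^{-ctN^\theta}\|g\|_{Y_a}^p.
\end{equation}
The dissipation stops the dispersion at $\Lambda\sim N^{-h}$, and we find
\begin{equation}\label{eq:int}
\int_0^\infty N^\sigma\Lambda^{\gamma-b-1}e^{-ctN^\theta}\,dt\lesssim
\begin{cases}N^{-h(\gamma-b)},&b<\gamma,\\ |\log N|,&b\geq\gamma.\end{cases}
\end{equation}
For $T\geq2$, let $K^T$ be the sum of the $K_N$ with $N\leq\min\{N_0,T^{-1/\sigma}\}$. For these $N$ and $t\leq T$, \eqref{eq:point} and Young's inequality bound the $L^r-L^q$ norm of $K_N(t)\ast$ by $CT^{1-j}N^{n(1/r-1/q)}$. Summing, we get
\begin{equation}\label{eq:verylow}
\|K^T(t)\ast g\|_{L^p_TX_b}^p\lesssim T^{\frac{pa-b-(p-1)\nu}\sigma}\|g\|_{Y_a}^p,
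\end{equation}
also when $pa+b>n$. There are $O(\log T)$ blocks in $K_\low-K^T$.

\begin{proposition}\label{prop:A}
Let $p>p_F$, $0\leq a\leq b<\gamma$, $pa+b\leq n$, and
\[ 0\leq\vartheta\leq\mu\,(b-P(a)),\qquad\text{where}\quad\mu=\frac{1+h}\theta. \]
Then $\|\jb t^{\vartheta/p}K_\low(t)\ast g\|_{L^p_TX_b}\lesssim(\log T)\|g\|_{Y_a}$ for $T\geq2$.
\end{proposition}

\begin{proof}
By the definition of $P$,
\[ (p-1)\nu+b-pa=(1+h)(b-P(a))+h(\gamma-b)\geq\theta\vartheta+h(\gamma-b). \]
Since $\jb t^\vartheta e^{-ctN^\theta/2}\lesssim N^{-\theta\vartheta}$, each block contributes $O(\|g\|_{Y_a})$, by~\eqref{eq:ab} and~\eqref{eq:int}. The same is true for $K^T$, because the power of $T$ in~\eqref{eq:verylow} is at most $-\vartheta$.
\end{proof}

\begin{proposition}\label{prop:B}
Let $p>p_F$, $0\leq a\leq\gamma$, and assume that $E(a)=p(a-\nu)-\delta\geq0$. Then
\[ \|K_\low(t)\ast g\|_{L^p_TX_\gamma}^p\lesssim(\log T)^{p+1}\,T^{\frac{E(a)}\sigma}\|g\|_{Y_a}^p,\qquad T\geq2. \]
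\end{proposition}

\begin{proof}
In view of~\eqref{eq:verylow}, it is enough to prove that
\begin{equation}\label{eq:Bblock}
\|K_N(t)\ast g\|_{L^p_TX_\gamma}^p\lesssim(\log T)\,T^{\frac{E(a)}\sigma}\|g\|_{Y_a}^p,\qquad T^{-\frac1\sigma}\leq N\leq N_0.
\end{equation}
Here $X_\gamma=L^q$, with $n/q=n/2-1/p$. If $a\leq n/q$, that is, $pa+\gamma\leq n$, we integrate~\eqref{eq:ab} over $(0,T)$. We get the factor $N^{-E(a)}\log T$, and~\eqref{eq:Bblock} follows.

Let $n/q<a\leq\gamma<n/2$. Since $E$ is affine, by interpolation it suffices to prove~\eqref{eq:Bblock} with $a$ replaced by $n/q$ and by $n/2$. The first case has just been treated, because $E(n/q)=\sigma+\kappa p-2\geq0$.

For the second one we use the standard $TT^*$ argument. Let $U(t)$ be the operator with symbol $e^{it\omega}\psi_N$. Lemma~\ref{lem:stat} and interpolation give
\[ \|U(t)U(s)^*\|_{L^{q'}\to L^q}\lesssim N^{\frac2p}(|t-s|N^\sigma)^{-\frac1p}. \]
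By the Hardy-Littlewood-Sobolev inequality in time,
\[ \|U(t)g\|_{L^{2p}(\R,L^q)}\lesssim N^{\frac1p-\frac\sigma{2p}}\|g\|_{L^2}. \]
The remaining factors $\lambda_\pm^j\omega^{-1}e^{-t\alpha}$ of $\hat K_N$, cut off near the support of $\psi_N$, are $N$-symbols of size $N^{-\kappa}$. So they act on $L^q$ with norm $O(N^{-\kappa})$. By H\"older's inequality,
\[ \|K_N(t)\ast g\|_{L^p_TL^q}^p\lesssim T^{\frac12}N^{1-\kappa p-\frac\sigma2}\|g\|_{L^2}^p\leq T^{\frac{\sigma+\kappa p-1}\sigma}\|g\|_{L^2}^p, \]
since $\kappa p+\sigma/2\geq1$. This concludes the proof, because $E(n/2)=\sigma+\kappa p-1$.
\end{proof}

By Minkowski's inequality, a bound for $K_\low(t)\ast$ from $Y_a$ to $L^p_TX_b$ implies the same bound for $K_\low\star$ from $L^1_TY_a$ to $L^p_TX_b$. The same applies to the kernel $\jb t^{\vartheta/p}K_\low$.

\section{Proof of the global existence}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
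Let $\e=\|u_1\|_{L^1}+\|u_1\|_{L^\infty}$, and let $T<T_{\max}$ be such that $|v|\leq\varrho$ for $t\leq T$. We show that $|v|\leq C\e$ for $t\leq T$, with $C$ independent of $T$. For small $\e$, the theorem then follows by continuity. We distinguish two cases.

\emph{First case: $p>\max\{p_F,p_D\}$.} By~\eqref{eq:equiv}, $(p-1)\nu>h\max\{\gamma,0\}$. Using~\eqref{eq:ab} and~\eqref{eq:int} with $a=b=0$, and summing over $N$, we see that $K_\low(t)\ast$ maps $L^1$ into $L^p((0,\infty)\times\R^n)$. Let $Q(T)=\|v\|_{L^p_TL^p}^p$. Lemmas~\ref{lem:high} and~\ref{lem:G}, together with~\eqref{eq:inf}, give
\[ Q^{\frac1p}+\|v\|_{L^\infty_TL^\infty}\lesssim\e+Q. \]
Since $Q$ is continuous and $Q(0)=0$, we get $Q\lesssim\e^p$ and $|v|\lesssim\e$.

\emph{Second case: $p\geq p_S>p_F$.} Since $\varrho\leq1$, we have $0\leq f\leq|v|^{p_S}$. Besides Lemma~\ref{lem:G}, this is the only property of $f$ that we use, so from now on we write $p$ for $p_S$. Then $\nu=\gamma>0$, and $(p+1)\gamma\leq n$ by~\eqref{eq:alg}. We put
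\[ \ell(t)=\log(e+t),\qquad \varpi=\frac2{p-1},\qquad Q(T)=\|\ell^\varpi v\|_{L^p_TX_\gamma}^p. \]
As $\varpi p=\varpi+2$, we have $\|\ell^{\varpi+2}f\|_{L^1_TY_\gamma}\leq Q$. In particular, $|v|\lesssim\e+Q$ by~\eqref{eq:inf}.

We fix $a\in(0,\gamma)$ so close to $\gamma$ that the Lebesgue exponent of $X_a$ is larger than that of $Y_\gamma$. By~\eqref{eq:point} and Young's inequality, $K_\low(t)\ast$ maps $Y_\gamma$ into $X_a$ with norm $O(\jb t^{1+n/2})$. Hence, by Lemma~\ref{lem:G},
\begin{equation}\label{eq:rough}
\|f(s)\|_{Y_a}\leq\|v(s)\|_{X_a}^p\lesssim\jb s^{B-3}(\e+Q)^p,\qquad B=3+p\Big(1+\frac n2\Big).
\end{equation}
We now apply~\eqref{eq:ab} and~\eqref{eq:int} to the pairs $(\gamma,\gamma)$ and $(a,\gamma)$. For $s\geq0$ we get
\[ \|\ell(s+t)^\varpi K_N(t)\ast g\|_{L^p_TX_\gamma}\lesssim(\ell(s)+|\log N|)^{\varpi+1}\min\{\|g\|_{Y_\gamma},N^{\gamma-a}\|g\|_{Y_a}\}. \]
We use the first bound for the $O(\ell(s))$ blocks with $N^{\gamma-a}\geq\jb s^{-B}$, and the second bound for the others. Therefore,
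\[ \|\ell(s+t)^\varpi K_\low(t)\ast g\|_{L^p_TX_\gamma}\lesssim\ell(s)^{\varpi+2}\|g\|_{Y_\gamma}+\jb s^{1-B}\|g\|_{Y_a}. \]
We apply this to $g=u_1$ with $s=0$, and to $g=f(s)$, integrating in $s$. By~\eqref{eq:rough} and Lemmas~\ref{lem:high} and~\ref{lem:G},
\[ Q^{\frac1p}\lesssim\e+Q+(\e+Q)^p. \]
As before, $Q\lesssim\e^p$ and $|v|\lesssim\e$.
\end{proof}

\section{Proof of the lower bound for the lifespan}\label{sec:lower}

Let $p_F<p<p_c$, $u_1=\e\varphi$, and
\[ L=|\log\e|,\qquad R_\e=\e^{-p^m/d_m}. \]
We write $A\lessapprox B$ if $A\leq L^CB$ for all small $\e$, with $C$ independent of $\e$ and of the scales and times involved. We write $A\approx B$ if $A\lessapprox B\lessapprox A$.

By~\eqref{eq:seq}, we may fix $\beta_0>0$ so small that, with $\beta_k=p^k\beta_0$ and $b_k=a_k+\beta_k$,
\[ b_m<\gamma,\qquad pb_k+b_{k+1}\leq n\quad\text{for $k<m$}. \]
The next proposition contains the lower bound in~\eqref{eq:life}. It also splits $f=|v|^p$ into successive generations, each measured in its own space.

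\begin{proposition}\label{prop:dec}
There is $C_0>0$ such that, for small $\e$, we have $T_\e>\bar T:=(L^{-C_0}R_\e)^\sigma$. On $[0,\bar T]$ we may write $f=f_1+\dots+f_m+g$, with nonnegative terms such that
\begin{gather}
\label{eq:fk}
\|f_k\|_{L^1_{\bar T}Y_{a_k}}+\|\jb t^{\mu\beta_k}f_k\|_{L^1_{\bar T}Y_{b_k}}\lessapprox\e^{p^k},\qquad k=1,\dots,m,\\
\label{eq:g}
\|g\|_{L^1_{\bar T}Y_\gamma}\lessapprox R_\e^{-\delta}.
\end{gather}
\end{proposition}

\begin{proof}
We put $v_0=\e K(t)\ast\varphi$ and $w_k=(m+1)\,G\star|v_k|$, where we define recursively
\begin{align*}
f_{k+1}&=\min\{f-f_1-\dots-f_k,\ w_k^p\}, && 0\leq k<m,\\
v_k&=K_\low\star f_k, && 1\leq k<m,
\end{align*}
and finally
\[ g=f-f_1-\dots-f_m,\qquad v_m=K_\low\star(f_m+g). \]
Let $T\leq\bar T$, $T<T_\e$, be such that $|v|\leq\varrho$ for $t\leq T$. We have $v_0+\dots+v_m=K(t)\ast u_1+K_\low\star f$, so Lemma~\ref{lem:G} gives $f\leq w_0^p+\dots+w_m^p$. Since $g=(f-w_0^p-\dots-w_{m-1}^p)_+$, we obtain
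\[ 0\leq f_{k+1}\leq w_k^p,\qquad 0\leq g\leq w_m^p\qquad\text{for $t\leq T$}. \]

We prove~\eqref{eq:fk} on $[0,T]$ by induction. Let it hold for some $k$ with $1\leq k<m$. Proposition~\ref{prop:A} with $(a,b,\vartheta)=(a_k,a_{k+1},0)$ gives
\[ \|v_k\|_{L^p_TX_{a_{k+1}}}\lessapprox\e^{p^k}. \]
For the weighted norm we use $\jb t^{\mu\beta_k}\lesssim\jb{t-s}^{\mu\beta_k}+\jb s^{\mu\beta_k}$ in the integral defining $v_k$. To the two resulting terms we apply Proposition~\ref{prop:A} with
\[ (a,b,\vartheta)=(a_k,b_{k+1},\mu\beta_{k+1})\qquad\text{and}\qquad(a,b,\vartheta)=(b_k,b_{k+1},0), \]
respectively. The latter choice is allowed, because $P(b_k)=a_{k+1}+\beta_{k+1}/(1+h)\leq b_{k+1}$. We get
\[ \|\jb t^{\mu\beta_k}v_k\|_{L^p_TX_{b_{k+1}}}\lessapprox\e^{p^k}. \]
Both bounds for $v_k$ also hold for $k=0$, by Proposition~\ref{prop:A} with $a=0$ and Lemma~\ref{lem:high}. They pass to $w_k$, and their $p$-th powers give~\eqref{eq:fk} for $f_{k+1}$.

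To estimate $g$, let $\bar R=L^{-C_0}R_\e$ and $z(T)=\bar R^\delta\|g\|_{L^1_TY_\gamma}$. By the choice of $m$, $E(a_m)=pd_m-\delta\geq0$. Also, $E(\gamma)=(p-1)\delta>0$. Applying Proposition~\ref{prop:B} to the two terms of $v_m$, we find
\[ z\leq L^C\big(\bar R^{pd_m}\e^{p^{m+1}}+z^p\big)=L^C\big(L^{-C_0pd_m}+z^p\big). \]
Here $C$ does not depend on $C_0$, since $\log\bar T\leq\sigma\log R_\e$. The function $z$ is continuous and $z(0)=0$. So, if $C_0$ is large, $z\leq2L^{C-C_0pd_m}\leq1$. This proves~\eqref{eq:g} on $[0,T]$.

Finally, by~\eqref{eq:inf}, \eqref{eq:alg} and Lemma~\ref{lem:G}, we have $|v|\lessapprox\e+R_\e^{-\delta}$ for $t\leq T$. Thus $|v|\leq\varrho/2$ for small $\e$. By continuity, $T_\e>\bar T$ and we may take $T=\bar T$.
\end{proof}

\section{Proof of the blow-up}\label{sec:blow}

\subsection{The test function estimate}

We use a test function with polynomial decay, as in~\cite{DF}.

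\begin{lemma}\label{lem:test}
Let $p>1$, $R\geq1$ and $T_{\max}>2R^\sigma$. Then
\[ \sup_{y\in\R^n}\int_0^{R^\sigma}\!\!\int_{|x-y|\leq R}f\,dx\,dt\lesssim R^\nu+\|u_1\|_{L^1}. \]
\end{lemma}

\begin{proof}
Let $W(x)=\jb x^{-n-1}$. We claim that $|(-\Delta)^{b/2}W|\lesssim W$ for $b>1$. Indeed, we fix an integer $l$ with $2l>b+n$ and write
\[ |\xi|^b=|\xi|^b\chi+|\xi|^{b-2l}(1-\chi)\,|\xi|^{2l}. \]
The kernel of $|\xi|^b\chi$ is $O(\jb x^{-n-b})$, by dyadic decomposition. The kernel of $|\xi|^{b-2l}(1-\chi)$ is bounded and rapidly decreasing. The claim follows from $|\Delta^lW|\lesssim W$ and $W\ast W\lesssim W$.

Let $W_R(x)=W((x-y)/R)$ and $\Theta(t)=\Theta_0(t/R^\sigma)^{2p'}$, where $\Theta_0$ is smooth, nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We put $I=\iint f\,\Theta W_R$. Testing the equation, we get
\[ I+\int u_1W_R=\iint u\,\big(\Theta''-\Theta'(-\Delta)^{\frac\theta2}+\Theta(-\Delta)^\sigma\big)W_R. \]
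If $j=1$, we rewrite the right-hand side as
\[ \iint v\,\Big(-\Theta'+\Theta(-\Delta)^{\frac\theta2}+\Big(\int_t^\infty\Theta\Big)(-\Delta)^\sigma\Big)W_R, \]
and we notice that $\int_t^\infty\Theta\leq2R^\sigma\Theta(t)$. In both cases, since $\theta>\sigma$,
\begin{equation}\label{eq:test}
I+\int u_1W_R\leq CR^{-\sigma-\kappa}\iint|v|\,\Theta^{\frac1p}W_R\leq CI^{\frac1p}R^{\frac\nu{p'}}.
\end{equation}
We conclude by Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blow}(i)]
Here $\nu\leq0$. Assume that the solution is global, and take $y=0$ in~\eqref{eq:test}. Then $I$ is bounded as $R\to\infty$, so $v\in L^p((0,\infty)\times\R^n)$. The functions $R^{-\sigma-\kappa}\Theta^{1/p}W_R$ are bounded in $L^{p'}$ and tend to zero uniformly, hence weakly. So the middle term in~\eqref{eq:test} tends to zero, which contradicts $\int u_1>0$.
\end{proof}

\subsection{The transfer of mass to a larger scale}

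We return to the setting of~\S\ref{sec:lower}, with $\int\varphi\neq0$. Since $\sigma>1$, we have $\mu\sigma>1$, so we may fix $\sigma_1\in(1/\mu,\sigma)$. We define
\[ M(R)=\sup_{y\in\R^n}\int_0^{\min\{R^{\sigma_1},\bar T\}}\!\!\int_{|x-y|\leq R}f\,dx\,dt,\qquad A(R)=\max_{0\leq k\leq m}\e^{p^k}R^{a_k}. \]

\begin{proposition}\label{prop:step}
Fix $c_0>0$, and let $\e^{-c_0}\leq R\leq R_\e^{\sigma_1/\theta}$. If $M(R)+\e\gtrapprox A(R)$, then
\[ M(R^{1+h})+\e\gtrapprox A(R^{1+h}). \]
The power of $L$ in the conclusion depends on the one in the hypothesis, but not on $R$.
\end{proposition}

\begin{proof}
Let $\tau=R^{\sigma_1}\leq\bar T$ and $F=\e\varphi+\int_0^\tau f(s)\,ds$. Both $1/R$ and $R/R_\e$ are bounded by positive powers of $\e$. Moreover,
\begin{equation}\label{eq:gsmall}
R^\gamma R_\e^{-\delta}=\e^{p^m}R^{a_m}(R/R_\e)^{\delta-d_m}\leq A(R)\,(R/R_\e)^{\delta-d_m},
\end{equation}
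and $\delta>d_m$. We say that $\Psi$ is an \emph{$N$-bump} if $\hat\Psi$ is an $N$-symbol of size $N^{-n}$. In this case $\|\Psi\|_{L^{n/a}}\lesssim N^{-a}$. By Proposition~\ref{prop:dec} and~\eqref{eq:gsmall},
\begin{equation}\label{eq:bump}
\int_0^\tau\!\!\int|\Psi(x-y)|f\,dx\,ds\lessapprox A(R)\max\{(RN)^{-a_1},(RN)^{-\gamma}\},\qquad y\in\R^n.
\end{equation}

\emph{Step 1: choice of the frequency.} We claim that there are $N\approx1/R$, an $N$-bump $\Psi$ and $y\in\R^n$ such that
\begin{equation}\label{eq:main}
\Big|\int\Psi(x-y)F(x)\,dx\Big|\gtrapprox A(R).
\end{equation}
We fix a Schwartz function $\Phi\geq0$, with $\Phi\geq1$ on the unit ball and $\hat\Phi$ supported in $|\xi|\leq1/2$.

First let $M(R)\geq4\e\|\Phi\|_{L^\infty}\|\varphi\|_{L^1}$. Then $M(R)\gtrapprox A(R)$. Since $f\geq0$, for some $y$ we have
\[ \frac{M(R)}4\leq\int\Phi\Big(\frac{x-y}R\Big)F\,dx=\sum_{N\leq1/R}(RN)^n\int\Psi_N(x-y)F\,dx, \]
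where $\hat\Psi_N(\xi)=N^{-n}\psi_N(\xi)\hat\Phi(R\xi)$ defines an $N$-bump. By~\eqref{eq:bump}, the modulus of the term of index $N$ is $\lessapprox(RN)^{n-\gamma}A(R)$. So, for large $C$, the terms with $RN\leq L^{-C}$ contribute at most $M(R)/8$. Since $\sum(RN)^n\leq2$, one of the remaining $N$ satisfies~\eqref{eq:main}.

In the opposite case, $A(R)\lessapprox\e$. We take $y=0$, a dyadic $N\in[L^C/R,2L^C/R)$, and $\Psi(x)=\Psi^0(Nx)$, where $\Psi^0$ is a fixed $1$-bump with $\Psi^0(0)=1$. As $\e\to0$ we have $N\to0$, hence $\int\Psi\varphi\to\int\varphi\neq0$. If $C$ is large, the contribution of $f$ is $o(\e)$, by~\eqref{eq:bump} and $a_1>0$. This proves the claim.

From now on we only use translation invariant estimates, so we assume $y=0$.

\emph{Step 2: the emitted wave is not canceled.} Let $S=N^{-\theta}\approx R^\theta$. By the choice of $\sigma_1$ and the bounds on $R$, for small $\e$ we have
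\begin{equation}\label{eq:times}
\tau\leq S,\qquad 2S\leq\min\{R^{(1+h)\sigma_1},\bar T\}.
\end{equation}
We fix $\eta\in\mathcal C_c^\infty((1,2))$ with $\int\eta=1$, and we define $Z$ by
\[ \hat Z(t,\xi)=S^{-1}\eta(t/S)\,2i\omega\,\lambda_+^{-j}e^{-t\lambda_+}\hat\Psi(\xi). \]
Since $K$ is even in $x$, \eqref{eq:mild} gives
\begin{equation}\label{eq:dual}
\iint vZ\,dx\,dt=\e\int\varphi\,\zeta(0)\,dx+\int_0^{2S}\!\!\int f(s)\zeta(s)\,dx\,ds,
\end{equation}
where $\zeta(s)=\int_s^\infty K(t-s)\ast Z(t)\,dt$. Explicitly,
\begin{gather*}
\hat\zeta(s)=e^{-s\lambda_+}\Big(H(s/S,0)-(\lambda_-/\lambda_+)^jH(s/S,S\omega)\Big)\hat\Psi,\\
H(\rho,z)=\int_0^\infty\eta(\rho+t)e^{-2izt}\,dt.
\end{gather*}
We have $H(\rho,0)=1$ for $\rho\leq1$. Integrating by parts, $|\partial_z^kH(\rho,z)|\lesssim z^{-1-k}$ for $z\geq1$, uniformly in $\rho\geq0$. As $S\omega$ has size $N^{-h}$, the function $H(s/S,S\omega)\hat\Psi$ is an $N$-symbol of size $N^{h-n}$.

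For $s\leq2S$ we have $s\alpha\lesssim1$ on the support of $\hat\Psi$. Hence $e^{is\omega}\hat\zeta(s)$ is an $N$-symbol of size $N^{-n}$. For $s\leq\tau$, $\hat\zeta(s)-\hat\Psi$ is an $N$-symbol of size $(\tau N^\sigma+N^h)N^{-n}$. By Lemma~\ref{lem:stat}, for $0\leq a\leq n/2$,
\begin{align*}
\|\zeta(s)\|_{L^{n/a}}&\lessapprox R^a, && 0\leq s\leq2S,\\
\|\zeta(s)-\Psi\|_{L^{n/a}}&\lessapprox(R^{\sigma_1-\sigma}+R^{-h})R^a, && 0\leq s\leq\tau.
\end{align*}
We insert the decomposition of Proposition~\ref{prop:dec} in~\eqref{eq:dual}; all the indices $a_k,b_k,\gamma$ are less than $n/2$. Replacing $\zeta$ by $\Psi$ in the data term and for $s\leq\tau$ produces an error $\lessapprox(R^{\sigma_1-\sigma}+R^{-h})A(R)$. For $s\geq\tau$ we use the weighted bound in~\eqref{eq:fk}, together with~\eqref{eq:g} and~\eqref{eq:gsmall}:
\begin{align*}
\int_\tau^{2S}\!\!\int f|\zeta|\,dx\,ds&\lessapprox\sum_{k=1}^m\e^{p^k}\tau^{-\mu\beta_k}R^{a_k+\beta_k}+R^\gamma R_\e^{-\delta}\\
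&\leq A(R)\Big(\sum_{k=1}^mR^{-(\mu\sigma_1-1)\beta_k}+(R/R_\e)^{\delta-d_m}\Big).
\end{align*}
All these errors are $O(\e^cA(R))$ for some $c>0$. By~\eqref{eq:main},
\begin{equation}\label{eq:survive}
\Big|\iint vZ\,dx\,dt\Big|\gtrapprox A(R).
\end{equation}

\emph{Step 3: the mass of the wave.} For $t\in[S,2S]$, $\Lambda$ has size $N^{-h}$, and Lemma~\ref{lem:stat} gives
\[ |Z(t,x)|\lesssim S^{-1}N^{\kappa+\frac{hn}2}\jb{N^{1+h}x}^{-n-1}. \]
By~\eqref{eq:survive} and H\"older's inequality,
\begin{align*}
\int_S^{2S}\!\!\int|v|^p\jb{N^{1+h}x}^{-n-1}dx\,dt
&\gtrapprox A(R)^p\,S\,N^{-\kappa p-\frac{hnp}2+n(1+h)(p-1)}\\
&=A(R)^pN^{(p-1)\nu-h\gamma}.
\end{align*}
We cover $\R^n$ by balls of radius $R^{1+h}\approx N^{-1-h}$, with bounded overlap. By~\eqref{eq:times}, the left-hand side is $\lessapprox M(R^{1+h})$. Therefore, for $0\leq k<m$,
\[ M(R^{1+h})\gtrapprox\e^{p^{k+1}}R^{pa_k+h\gamma-(p-1)\nu}=\e^{p^{k+1}}(R^{1+h})^{a_{k+1}}. \]
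The remaining term in the definition of $A(R^{1+h})$ is $\e$, so the proof is complete.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:blow}(ii)}

\begin{proof}
By Proposition~\ref{prop:dec}, only the upper bound in~\eqref{eq:life} is left. We fix an integer $J\geq1$ so large that
\[ \gamma\,\mu\sigma_1\,\frac{p^m}{d_m}\,(1+h)^{-J}\leq p-1. \]
For $R\in[R_\e,R_\e^{\mu\sigma_1}]$, we consider the scales $R_i=R^{(1+h)^{i-J}}$, $i=0,\dots,J$. By the choice of $J$, $R_0^\gamma\leq\e^{1-p}$. Hence $A(R_0)=\e$, and trivially $M(R_0)+\e\geq A(R_0)$.

For $i<J$, $R_i$ is larger than a fixed negative power of $\e$, and $R_i^\theta\leq R^{1/\mu}\leq R_\e^{\sigma_1}$. So we may apply Proposition~\ref{prop:step} $J$ times. We obtain $C_1>0$, independent of $R$ and $\e$, such that
\begin{equation}\label{eq:final}
M(R)+\e\geq L^{-C_1}\e^{p^m}R^{a_m}=L^{-C_1}(R/R_\e)^{d_m}R^\nu.
\end{equation}
We choose $R=L^{(C_1+1)/d_m}R_\e$, which is admissible for small $\e$ because $\mu\sigma_1>1$. Then~\eqref{eq:final} reads $M(R)+\e\geq LR^\nu$.

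If $T_\e>2R^\sigma$, Lemma~\ref{lem:test} gives $M(R)+\e\lesssim R^\nu$, since $\nu>0$. This is a contradiction for small $\e$. Therefore
\[ T_\e\leq2L^{\frac{\sigma(C_1+1)}{d_m}}\,\e^{-\frac{\sigma p^m}{d_m}}, \]
and~\eqref{eq:life} follows.
\end{proof}

\end{document}
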